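\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title{Bar-Natan skein modules of closed $3$-manifolds and the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bar-Natan skein module of surfaces in a closed orientable $3$-manifold $M$. For every $M$ and every split separable Frobenius algebra of rank $N$ we find a basis. It is described by the homomorphisms from the free quotients of $\pi_1(M)$ to the free product of $N$ groups of order two. For irreducible $M$ we use this to study the graded module attached to $\CC[\tau][x]/(x^2-\tau)$, which deforms the original module of Asaeda and Frohman. We determine the degrees of its free generators up to a bounded shift, and recover the Thurston norm from them. If $\pi_1(M)$ has no non-abelian free quotient, we obtain an explicit basis of the free part and a closed formula for its graded rank.
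\end{abstract}

\section{Introduction}

Bar-Natan's construction of Khovanov homology in \cite{BN} rests on a few local relations between dotted surfaces. Asaeda and Frohman imposed these relations on the surfaces in a $3$-manifold $M$ and obtained a skein module $BN(M)$, see \cite{AF}. Kaiser extended the definition to a module $\W(M;V)$ for each commutative Frobenius algebra $V$, see \cite{K1}.

\medskip
The basic problem is to determine these modules. They are spanned by incompressible surfaces, but two incompressible surfaces may be compressions of a common surface, and this produces relations. Asaeda and Frohman treated $S^1\times S^2$, the $3$-torus and Seifert fibred spaces, where the incompressible surfaces are classified. They also considered a rank one variant allowing non-orientable surfaces, and found that it has a basis indexed by $H_2(M;\Z/2)$. The solid torus was studied by Russell \cite{Ru}, and deformations of her module by Heyman \cite{He}. For general $M$, Kaiser gave in \cite{K2} a presentation of $\W(M;V)$ in terms of a \emph{tunneling graph} of incompressible surfaces, and remarked that describing this graph seems to be a difficult problem.

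\medskip
Our first result solves the problem for all closed orientable $M$ when $V$ is separable, and it needs no knowledge of the incompressible surfaces. Let $\Gamma_N$ be the free product of $N$ groups of order two. If $V$ is split separable of rank $N$, then by Theorem \ref{basis} the module $\W(M;V)$ is free on the set
\begin{equation}\label{introX}
\X_N(M)=\varinjlim_{\pi_1(M)\to Q}\ \Hom(Q,\Gamma_N)/\text{conjugation},
\end{equation}
where $Q$ runs over finitely generated free groups. In particular, it depends only on $\pi_1(M)$. The same theorem gives the rank of $\W(M;V)$ for every generically separable $V$ over a domain.

\medskip
Our main interest is in the algebra $\CC[\tau][x]/(x^2-\tau)$. Its skein module $\E(M)$ is graded by Euler characteristic. It specializes to $BN(M)$ at $\tau=0$ and to a separable theory at $\tau=1$, governed by the infinite dihedral group $\Gamma_2$. Let $M$ be irreducible. Then $\E(M)$ is the direct sum of a free module and a torsion module. Theorem \ref{degrees} determines the degrees of the free generators up to a shift bounded by twice the Kneser--Haken number of $M$. Theorem \ref{norm} recovers from them the Thurston norm $\|\cdot\|$ of every class in $H^1(M;\Z)$. If $\pi_1(M)$ has no non-abelian free quotient, then Theorem \ref{rank} gives the graded rank exactly:
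\begin{equation}\label{introrank}
\operatorname{rk}_q\E(M)=1+(1+q^2)\sum_{\pm\varphi\text{ primitive}}q^{\|\varphi\|}+\sum_{\pm\varphi\neq0}q^{2\|\varphi\|}.
\end{equation}
Both sums are over classes in $H^1(M;\Z)$ up to sign. The hypothesis holds whenever $b_1(M)\le1$, and also for hyperbolic manifolds with any given positive first Betti number, see \cite{Ha}.

\medskip
We do not determine the torsion of $\E(M)$ in general, and so we fall short of computing $BN(M)$ itself for every $M$. We do show that the torsion vanishes exactly when the irreducible manifold $M$ is not Haken, we compute it for a class of surface bundles, and we give a criterion for a dotted surface to be nonzero in $BN(M)$.

\medskip
The idea of diagonalizing the Frobenius algebra and then studying the filtration left by the grading comes from link homology. It is due to Lee \cite{Lee} and Rasmussen \cite{Ra}, and its formulation by coloured surfaces to Bar-Natan and Morrison \cite{BM}. In dimension four it leads to decompositions of skein lasagna modules by homology classes and to genus bounds, see \cite{MWW}, \cite{RW} and \cite{Su}. In our situation, surfaces of different colours cannot pass through each other. This is why a free product appears in \eqref{introX} in place of a homology group.

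\medskip
The paper is arranged as follows. In section \ref{defs} we recall the skein modules. In section \ref{bases} we prove the basis theorems. In section \ref{filt} we study the filtration of the specialization at $\tau=1$, and in section \ref{thurston} we relate it to the Thurston norm. In section \ref{final} we prove \eqref{introrank} and the results on torsion.

\section{Skein modules and coloured surfaces}\label{defs}

Throughout, $M$ is a closed, connected, orientable, smooth $3$-manifold and $\pi=\pi_1(M)$. A \emph{surface} is a closed orientable surface embedded in $M$, possibly disconnected or empty. It is two-sided. We call it \emph{sphere-free} if no component is a sphere, and \emph{incompressible} if it is sphere-free and every component is $\pi_1$-injective.

If a surface meets a $3$-ball in a standard annulus, we may replace the annulus by two discs. We call this a \emph{compression}, whether or not the core of the annulus is essential. A \emph{trivial sphere} is a sphere component bounding a ball whose interior misses the surface.

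Let $K$ be a commutative ring and let $V$ be a commutative Frobenius algebra over $K$, free of finite rank, with counit $\epsilon$ and coproduct $\Delta$.

\begin{definition}[\cite{AF}, \cite{K1}]
The skein module $\W(M;V)$ is the $K$-module generated by the surfaces in $M$ with each component labelled by an element of $V$, modulo isotopy, multilinearity in the labels, and the following relations.
\begin{description}
\item[a)] A trivial sphere with label $v$ may be deleted at the cost of the factor $\epsilon(v)$.
\item[b)] A component with label $v$ may be compressed. If this disconnects it, the two new components receive $\Delta(v)\in V\otimes V$. Otherwise the new component receives the image of $\Delta(v)$ under multiplication.
\end{description}
\end{definition}

Since $\W(M;V)$ is given by a presentation, its formation commutes with every base change $K\to K'$.

\medskip
We say that $V$ is \emph{split of rank $N$} if it has a basis of orthogonal idempotents $e_1,\dots,e_N$. Then $\theta_i:=\epsilon(e_i)$ is a unit and $\Delta(e_i)=\theta_i^{-1}e_i\otimes e_i$. A separable commutative Frobenius algebra over an algebraically closed field is split.

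A \emph{coloured surface} $(S,c)$ is a surface $S$ with a map $c$ from its set of components to $\{1,\dots,N\}$. Two coloured surfaces are \emph{equivalent} if they are connected by isotopies, compressions, deletions of trivial spheres and the inverses of these moves. All moves preserve colours, and all intermediate surfaces are orientable.

\begin{lemma}\label{free}
If $V$ is split of rank $N$, then $\W(M;V)$ is free on the equivalence classes of coloured surfaces.
\end{lemma}
\begin{proof}
Let $S_1,\dots,S_k$ be the components of $S$. Write $(S,e_c)$ for $S$ with the label $e_{c(j)}$ on $S_j$, and define $[S,c]$ by
\begin{equation}\label{normalize}
(S,e_c)=\Big(\prod_{j}\theta_{c(j)}^{\chi(S_j)/2}\Big)[S,c].
\end{equation}
By multilinearity, $\W(M;V)$ is generated by the $[S,c]$, and it suffices to impose the relations on these elements. Deleting a trivial sphere of colour $i$ lowers the Euler characteristic of that colour by $2$ and costs $\theta_i$. A compression raises it by $2$ and costs $\theta_i^{-1}$. Hence the relations say precisely that $[S,c]$ is unchanged by both moves.
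\end{proof}

We next set $R=\CC[\tau]$ and
\begin{equation}
A=R[x]/(x^2-\tau),\qquad \epsilon(1)=0,\qquad \epsilon(x)=1,\qquad \Delta(1)=1\otimes x+x\otimes1 .
\end{equation}
The label $x$ is called a \emph{dot}. We define
\begin{equation}
\E(M):=\W(M;A),\qquad BN(M):=\E(M)/\tau\E(M),\qquad \LL(M):=\E(M)/(\tau-1)\E(M).
\end{equation}
Here $BN(M)$ is the module of \cite{AF} over $\CC$. The relations are homogeneous if $\deg\tau=4$ and a surface $S$ with $k$ dots has degree $-\chi(S)+2k$. Thus $\E(M)$ is graded, in even degrees, and $\LL(M)$ is graded modulo $4$. At $\tau=1$ the algebra $A$ is split, with idempotents $(1\pm x)/2$ and $\theta_\pm=\pm1/2$.

\medskip
The following Lemma is standard, compare \cite{AF}.

\begin{lemma}\label{reduce}
Let $M$ be irreducible. Every surface can be made incompressible by compressions and deletions of trivial spheres. If it was sphere-free, the result has no larger value of $-\chi$. In particular, $\E(M)$ is generated by dotted incompressible surfaces.
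\end{lemma}
\begin{proof}
Compress along essential curves as long as possible. The process stops, since it lowers the sum of $2g-1$ over the components of genus $g\ge1$. It does not raise the sum of $2g-2$ over these components. By the loop theorem and an innermost disc argument, all remaining components of positive genus are $\pi_1$-injective, so none of them lies in a ball. The spheres bound balls and can be deleted, innermost first.
\end{proof}

\section{Basis Theorems}\label{bases}

Let $F_N$ be the free group on $a_1,\dots,a_N$, let $\Gamma_N=\langle s_1,\dots,s_N\mid s_i^2=1\rangle$, and let $p:F_N\to\Gamma_N$ be given by $a_i\mapsto s_i$.

Let $Y$ be a wedge of $N$ oriented circles, and let $y_i$ be a point of the $i$'th circle other than the wedge point. A \emph{cooriented} coloured surface $S$ defines a map $f_S:M\to Y$. It sends the fibres of a collar of the part of colour $i$ once around the $i$'th circle, and everything else to the wedge point. The induced homomorphism
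\[
\rho_S:\pi\to F_N
\]
is defined up to conjugation. It is computed by reading $a_i^{\pm1}$ each time a loop crosses a component of colour $i$.

\begin{lemma}\label{PT}
Every homomorphism $\pi\to F_N$ is conjugate to some $\rho_S$. If $\rho_S$ and $\rho_{S'}$ are conjugate, then the underlying coloured surfaces of $S$ and $S'$ are equivalent.
\end{lemma}
\begin{proof}
This is the Pontryagin--Thom construction. Since $Y$ is aspherical, homotopy classes of maps $M\to Y$ correspond to conjugacy classes of homomorphisms. For the first statement, make a map transverse to the $y_i$ and take their preimages.

For the second, choose a homotopy $H:M\times[0,1]\to Y$ from $f_S$ to $f_{S'}$ transverse to the $y_i$. The sets $H^{-1}(y_i)$ form a coloured, cooriented hypersurface $B\subset M\times[0,1]$ with ends $S$ and $S'$. After a small isotopy, the projection $B\to[0,1]$ is a Morse function with distinct critical values. Its regular levels are cooriented, hence orientable, and between critical values they change by isotopy.

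Near a critical point, $B$ is the graph of a function on a ball in $M$, which in suitable coordinates is a constant plus a nondegenerate quadratic form. If the form is definite, a trivial sphere appears or disappears. Otherwise, a hyperboloid of one sheet is exchanged with one of two sheets, which is a compression or its inverse.
\end{proof}

We now give a precise meaning to \eqref{introX}.

\begin{definition}
Consider the pairs $(u,\beta)$ of homomorphisms $u:\pi\to Q$ and $\beta:Q\to\Gamma_N$, where $Q$ is any finitely generated free group. We define $\X_N(M)$ as the set of these pairs modulo the equivalence relation generated by
\begin{equation}\label{rel}
(u,\beta'\circ h)\sim(h\circ u,\beta'),\qquad (u,\beta)\sim(u,g\beta g^{-1}),
\end{equation}
for homomorphisms $h:Q\to Q'$ and $\beta':Q'\to\Gamma_N$, and for $g\in\Gamma_N$.
\end{definition}

The conjugacy class of $\beta\circ u:\pi\to\Gamma_N$ depends only on the class of $(u,\beta)$. We call it the \emph{monodromy} of the class.

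\begin{theorem}\label{basis}
The rule $(S,c)\mapsto(\rho_S,p)$, for any coorientation of $S$, is a bijection from the equivalence classes of coloured surfaces to $\X_N(M)$. Consequently, if $V$ is split of rank $N$, then $\W(M;V)$ is a free $K$-module with basis $\X_N(M)$.
\end{theorem}
\begin{proof}
Call a homomorphism $\lambda:F_k\to F_N$ a \emph{labelling} if it sends each generator to some $a_i^{\pm1}$. Given a cooriented surface $Z$ with $k$ colours, we may recolour it according to $\lambda$, reversing the coorientation where the exponent is $-1$. The result has homomorphism $\lambda\rho_Z$. If two labellings satisfy $p\lambda=p\lambda'$, they produce the same coloured surface, with possibly different coorientations.

\medskip
We first check that the rule gives a well-defined map $\Phi$. By \eqref{rel}, conjugating $\rho_S$ does not change the class of $(\rho_S,p)$. Next, give the $k$ components of $S$ distinct colours, and let $u:\pi\to F_k$ be the resulting homomorphism. Two coorientations of $(S,c)$ give homomorphisms $\lambda u$ and $\lambda'u$ with $p\lambda=p\lambda'$, and so
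\[
(\lambda u,p)\sim(u,p\lambda)\sim(\lambda'u,p).
\]
Finally, a compression or a deletion takes place inside a ball, and a coorientation of the surface before the move induces one after it. Since loops may be pushed off the ball, $\rho_S$ is unchanged.

\medskip
We now construct an inverse $\Psi$. Given $(u,\beta)$, use the freeness of $Q$ to choose $\tilde\beta:Q\to F_N$ with $p\tilde\beta=\beta$. Let $\Psi(u,\beta)$ be the class of a coloured surface with homomorphism $\tilde\beta u$, which is well defined by Lemma \ref{PT}. We claim that it does not depend on $\tilde\beta$.

Fix a basis of $Q$ and represent $\tilde\beta$ by words $w_1,\dots,w_r$ in the $a_i^{\pm1}$, not necessarily reduced. Two words with the same image in $\Gamma_N$ are connected by inverting single letters and by inserting or deleting $a_ia_i^{-1}$. The latter operation does not change $\tilde\beta$. So we may suppose that the second lift $\tilde\beta'$ is obtained by inverting one letter.

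Let $k$ be the total length of the $w_j$. Let $h:Q\to F_k$ be obtained by replacing all letters of $w_1,\dots,w_r$ by distinct generators. Then $\tilde\beta=\lambda h$ and $\tilde\beta'=\lambda'h$ for labellings with $p\lambda=p\lambda'$. Choose a cooriented surface $Z$ with $k$ colours and $\rho_Z$ conjugate to $hu$. Recolouring $Z$ by $\lambda$ and by $\lambda'$, we see that $\tilde\beta u$ and $\tilde\beta'u$ are realized by the same coloured surface. This proves the claim.

\medskip
If $\tilde\beta'$ lifts $\beta'$, then $\tilde\beta'h$ lifts $\beta'h$. Also, a conjugate of $\beta$ is lifted by a conjugate of $\tilde\beta$. Thus $\Psi$ respects \eqref{rel}. We have $\Phi\Psi(u,\beta)=(\tilde\beta u,p)\sim(u,\beta)$, and $\Psi\Phi$ is the identity since the identity of $F_N$ lifts $p$. The last statement now follows from Lemma \ref{free}.
\end{proof}

For $\varphi\in H^1(M;\Z)=\Hom(\pi,\Z)$ and $g\in\Gamma_N$, we write $\langle\varphi,g\rangle$ for the class of $(\varphi,\,1\mapsto g)$. We write $\mathbf 1$ for the class of the empty surface. If $T$ is a cooriented surface dual to $\varphi$, then parallel copies of $T$ with successive colours $i_1,\dots,i_n$ represent $\langle\varphi,s_{i_1}\cdots s_{i_n}\rangle$.

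\begin{corollary}\label{explicit}
\leavevmode
\begin{description}
\item[a)] Suppose that $\pi$ has no non-abelian free quotient. Then $\X_N(M)$ consists of $\mathbf 1$ and the classes $\langle\varphi,g\rangle$ with $\varphi$ primitive and $g\ne1$. The only identifications among them come from conjugating $g$ and from $\langle\varphi,g\rangle=\langle-\varphi,g^{-1}\rangle$.
\item[b)] Suppose that $K$ is a domain and that $V$ has rank $N\ge2$ and is separable over the fraction field of $K$. Then $\W(M;V)$ has rank $1$ if $b_1(M)=0$, and infinite rank otherwise.
\end{description}
\end{corollary}
\begin{proof}
In {\bf a)}, the image of any $u:\pi\to Q$ is free, hence trivial or infinite cyclic. Replacing $Q$ by this image, we get one of the listed classes.

Consider a pair with nontrivial monodromy. In the first relation of \eqref{rel}, both $u(\pi)$ and $hu(\pi)$ are then infinite cyclic, so $u$ and $hu$ have the same kernel. Hence the class determines $\pm\varphi$. Once the sign is chosen, the monodromy determines $g$ up to conjugation. This proves {\bf a)}.

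For {\bf b)}, pass to the algebraic closure of the fraction field and apply Theorem \ref{basis}. If $b_1(M)=0$, only $\mathbf 1$ occurs. If $\varphi\ne0$, the classes $\langle\varphi,(s_1s_2)^k\rangle$ with $k\ge1$ have distinct monodromies.
\end{proof}

For example, two incompressible tori in the $3$-torus of the same colour are equivalent only if their homology classes agree up to sign. It is not enough that they agree modulo $2$. This distinction disappears in the variant $\W^{un}(M;V)$ in which non-orientable surfaces are allowed as well. The following Theorem extends the rank one calculation in \cite[Section 4]{AF} to every $N$.

\begin{theorem}
Suppose that $V$ is split of rank $N$ and that the $\theta_i$ are squares in $K$. Then $\W^{un}(M;V)$ is free on the conjugacy classes of homomorphisms $\pi\to\Gamma_N$.
\end{theorem}
\begin{proof}
Having chosen square roots of the $\theta_i$, we may repeat the proof of Lemma \ref{free}. A coloured surface defines a homomorphism $\pi\to\Gamma_N$ by reading $s_i$ at each crossing of colour $i$, and its conjugacy class is unchanged by the moves.

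Now repeat the proof of Lemma \ref{PT}, with $Y$ a wedge of $N$ copies of $\mathbb{RP}^5$ and with hyperplanes $\mathbb{RP}^4$ missing the wedge point in place of the $y_i$. The map $f_S$ exists since $\mathbb{RP}^5$ is the Thom space of the tautological line bundle on $\mathbb{RP}^4$, from which the normal bundle of any surface is induced. We have $\pi_1(Y)=\Gamma_N$ and $\pi_j(Y)=0$ for $2\le j\le4$. Hence homotopy classes of maps $M\to Y$ again correspond to conjugacy classes of homomorphisms, and the rest of the argument is unchanged.
\end{proof}

\section{The degree filtration of $\LL(M)$}\label{filt}

From now on $M$ is irreducible and $N=2$. We name the two colours $s$ and $t$, after the generators of $\Gamma_2$, and assign to them the idempotents $(1+x)/2$ and $(1-x)/2$. We omit $M$ from the notation for the modules. By Theorem \ref{basis}, $\LL$ has basis $\X_2(M)$.

Write $\bar y\in\LL$ for the image of $y\in\E$. If $S$ has no dots, then \eqref{normalize} gives
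\begin{equation}\label{expand}
\bar S=2^{-\chi(S)/2}\sum_c(-1)^{\chi(S_t)/2}\,[S,c],
\end{equation}
where $c$ runs over all colourings and $S_t$ is the part of colour $t$. A dot multiplies each term by $1$ or $-1$, according as its component has colour $s$ or $t$.

Let $\Tor\E$ be the torsion submodule of $\E$, and let $\LL_{\le d}$ be the span of the $\bar y$ for homogeneous $y$ of degree at most $d$.

\begin{lemma}\label{algebra}
\leavevmode
\begin{description}
\item[a)] $\E$ is the direct sum of $\Tor\E$ and a free graded $R$-module. The number of free generators of degree at most $d$ is $\dim\LL_{\le d}$.
\item[b)] Let $b_i\in\E$ be homogeneous elements such that the $\bar b_i$ are linearly independent. Let $y$ be homogeneous of degree $d$, and suppose that $\bar y$ is in the span of the $\bar b_i$ with $\deg b_i\le d+2$. Then there are $c_i\in\CC$ such that
\[
y-\sum_i c_i\tau^{(d-\deg b_i)/4}\,b_i\in\Tor\E,
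\]
where the sum is over the $i$ with $\deg b_i\le d$ and $\deg b_i\equiv d\pmod 4$.
\end{description}
\end{lemma}
\begin{proof}
By Lemma \ref{reduce}, $\E$ lies in non-negative degrees. Lift a homogeneous basis of $\E/(\Tor\E+\tau\E)$ to $\E/\Tor\E$. The lifts generate, by induction on the degree. They are linearly independent over $R$, since a homogeneous relation can be divided by $\tau$ until it is nonzero modulo $\tau$. Hence $\E/\Tor\E$ is free and the torsion splits off.

Since $\E$ is graded, each torsion element is killed by a power of $\tau$. Therefore $\Tor\E$ maps to zero in $\LL$, and the free generators map to a basis of $\LL$. This proves {\bf a)}. It also shows that a homogeneous element with zero image in $\LL$ is torsion.

For {\bf b)}, write $\bar y=\sum c_i\bar b_i$. As $\LL$ is graded modulo $4$, only indices with $\deg b_i\equiv d$ occur, and for these $\deg b_i\le d$. The displayed element is then homogeneous with zero image.
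\end{proof}

For $\xi\in\X_2(M)$ we define
\begin{equation}
\nu(\xi):=\min\{-\chi(S)\mid (S,c)\text{ is sphere-free and represents }\xi\},\qquad
\NN_d:=\operatorname{span}\{\xi\mid\nu(\xi)\le d\}.
\end{equation}
By Lemma \ref{reduce}, the minimum exists and is attained by an incompressible surface.

We need two classical facts. The first is Kneser--Haken finiteness: there is an integer $h=h(M)$ such that among more than $h$ disjoint connected incompressible surfaces, some two cobound a product region, see \cite{Ja}. The second is that a closed incompressible surface in $F\times[0,1]$, with $F$ closed and orientable of positive genus, is isotopic to a union of levels, see \cite[Section 3]{Wa}.

\begin{theorem}\label{degrees}
For every $d$ we have $\NN_{d-2h}\subseteq\LL_{\le d}\subseteq\NN_d$. Hence the number of free generators of $\E$ of degree at most $d$ lies between the number of $\xi\in\X_2(M)$ with $\nu(\xi)\le d-2h$ and the number with $\nu(\xi)\le d$.
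\end{theorem}
\begin{proof}
By Lemma \ref{reduce}, $\LL_{\le d}$ is spanned by the images of dotted incompressible surfaces $S$ of degree at most $d$. These have $-\chi(S)\le d$, so the second inclusion follows from \eqref{expand}.

\medskip
For the first inclusion, we show that $[S,c]\in\LL_{\le d}$ for every incompressible $S$ with $-\chi(S)\le d-2h$ and every colouring $c$. We use induction on the number of components. The empty surface lies in $\LL_{\le d}$, since the hypothesis gives $d\ge0$.

Call two distinct components \emph{adjacent} if they cobound a product region whose interior misses $S$. Call a colouring \emph{alternating} if adjacent components always have different colours. Suppose that a colouring $c'$ is not alternating, and choose two adjacent components of the same colour. Coorient both of them towards the product region between them. Their contributions to $\rho_S$ then cancel, so deleting them does not change the class. The remaining surface is incompressible and has no larger value of $-\chi$. By induction,
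\begin{equation}\label{nonalt}
[S,c']\in\LL_{\le d}\quad\text{for every non-alternating }c'.
\end{equation}

We may therefore suppose that $c$ is alternating. Call the connected components of the adjacency graph \emph{families}, and choose one component of $S$ from each family. There are at most $h$ families. Otherwise two of the chosen components would cobound a product region. The components of $S$ inside that region would be levels, and would join the two chosen ones by a chain of adjacencies.

Label each chosen component by the idempotent of its colour under $c$, and all other components by $1$. The resulting element $z\in\LL$ is a linear combination of copies of $S$ with at most $h$ dots, so $z\in\LL_{\le d}$. On the other hand, by \eqref{normalize},
\[
z=\sum_{c'}\kappa_{c'}[S,c'],\qquad \kappa_{c'}\ne0,
\]
where $c'$ runs over the colourings that agree with $c$ on the chosen components. Since the families are connected, $c$ is the only alternating colouring in this sum. Now \eqref{nonalt} gives $[S,c]\in\LL_{\le d}$.

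The last statement follows from Lemma \ref{algebra}.
\end{proof}

\section{Characterization of the degrees in terms of the Thurston norm}\label{thurston}

For $\varphi\in H^1(M;\Z)$, the Thurston norm $\|\varphi\|$ of \cite{Th} is the minimum of $-\chi(T)$ over the sphere-free cooriented surfaces $T$ dual to $\varphi$. Spheres can be ignored here because $M$ is irreducible. Thurston showed that $\|k\varphi\|=|k|\,\|\varphi\|$.

Let $\operatorname{coef}_\varphi:\LL\to\CC$ be the coefficient of the basis element $\langle\varphi,st\rangle$.

\begin{theorem}\label{norm}
For every $\varphi\in H^1(M;\Z)$ we have
\begin{equation}
2\|\varphi\|=\nu(\langle\varphi,st\rangle)=\min\{d\mid\operatorname{coef}_\varphi(\LL_{\le d})\neq0\}.
\end{equation}
\end{theorem}
\begin{proof}
Let $(S,c)$ be a sphere-free representative of $\langle\varphi,st\rangle$, with parts $S_s$ and $S_t$. Choose a base point off $S$ and read the colours along loops. The resulting homomorphism $\pi\to\Gamma_2$ is conjugate to $\gamma\mapsto(st)^{\varphi(\gamma)}$, and so equals $\gamma\mapsto(st)^{\pm\varphi(\gamma)}$ for a fixed sign.

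In particular, every loop crosses $S$ an even number of times. We may therefore call the regions of $M\setminus S$ even or odd, so that the base point is in an even region and the parity changes across $S$. Coorient $S_s$ from even to odd, and $S_t$ from odd to even.

The Cayley graph of $\Gamma_2$ is the line with vertices $\Z$, where $(st)^j$ is the vertex $2j$. The edge $[2j,2j+1]$ has label $s$ and the edge $[2j+1,2j+2]$ has label $t$. Reading the colours along a loop $\gamma$ gives a path from $0$ to $\pm2\varphi(\gamma)$, which moves to the right exactly at the positive crossings. The signed number of its $s$-edges is $\pm\varphi(\gamma)$, and so is that of its $t$-edges. Thus $S_s$ and $S_t$ are both dual to $\pm\varphi$, and
\begin{equation}\label{both}
-\chi(S_s)\ge\|\varphi\|,\qquad-\chi(S_t)\ge\|\varphi\|.
\end{equation}
Hence $\nu(\langle\varphi,st\rangle)\ge2\|\varphi\|$. By Theorem \ref{degrees}, $\operatorname{coef}_\varphi$ vanishes on $\LL_{\le d}$ for $d<2\|\varphi\|$.

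\medskip
Conversely, let $S$ consist of two parallel copies of a norm-minimizing surface dual to $\varphi$. It has degree $2\|\varphi\|$, and at least one of its colourings represents $\langle\varphi,st\rangle$. For every such colouring, equality must hold in \eqref{both}. Therefore all of them contribute to \eqref{expand} with the same sign, and $\operatorname{coef}_\varphi(\bar S)\ne0$.
\end{proof}

The filtration also gives information at $\tau=0$. For undotted surfaces we have the following result of Asaeda and Frohman, see \cite[Section 2]{AF}:
\begin{equation}\label{AFind}
\text{pairwise non-isotopic undotted incompressible surfaces are linearly independent in }BN(M).
\end{equation}
For a connected surface $T$, let $T^\bullet$ denote $T$ with one dot.

\begin{corollary}
Let $T$ be a connected surface with nonzero class in $H_2(M;\Z/2)$. Suppose that $T$ minimizes $-\chi$ among the sphere-free orientable surfaces in this class. Then $T^\bullet\ne0$ in $BN(M)$.
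\end{corollary}
\begin{proof}
Let $\xi$ be the class of $T$ with colour $s$. The monodromy of a coloured surface determines the mod $2$ homology class of each of its two parts. So $\xi$ differs from the class of $T$ with colour $t$, and it has a nonzero coefficient in the image of $T^\bullet$. For the same reason, $\nu(\xi)=-\chi(T)$.

If $T^\bullet=\tau y$ in $\E$, we may take $y$ homogeneous of degree $-\chi(T)-2$. The image of $T^\bullet$ then lies in $\NN_{-\chi(T)-2}$ by Theorem \ref{degrees}, which is a contradiction.
\end{proof}

\section{The graded rank formula and torsion}\label{final}

For a connected surface $T$, we write $T^n$ for $n$ undotted parallel copies of $T$.

\begin{lemma}\label{cycle}
Suppose that $\pi$ has no non-abelian free quotient, and let $\varphi$ be primitive.
\begin{description}
\item[a)] There is a connected surface $T_\varphi$ dual to $\varphi$ with $-\chi(T_\varphi)=\|\varphi\|$.
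\item[b)] We have $\nu(\langle\varphi,s\rangle)=\nu(\langle\varphi,t\rangle)=\|\varphi\|$, and $\nu(\langle\varphi,(st)^k\rangle)=2k\|\varphi\|$ for $k\geq1$.
\end{description}
\end{lemma}
\begin{proof}
Let $S$ be a sphere-free surface and let $G$ be its dual graph, with one vertex for each region and one edge for each component. The natural homomorphism $\pi\to\pi_1(G)$ is onto, so $G$ has at most one cycle. If there is a cycle, let $\psi:\pi\to\pi_1(G)\cong\Z$ be the corresponding primitive class. Each component on the cycle is dual to $\pm\psi$, and every other component is null-homologous.

Apply this to a norm-minimizing surface dual to $\varphi$. There must be a cycle, and $\varphi$ is a multiple of $\psi$, so $\varphi=\pm\psi$. Any component on the cycle, suitably cooriented, proves {\bf a)}.

For {\bf b)}, let $(S,c)$ be a sphere-free representative of $\langle\varphi,g\rangle$ with $g\ne1$. Again $G$ has a cycle, and $(S,c)$ represents $\langle\psi,g'\rangle$, where $g'$ is the word read around it. By Corollary \ref{explicit}, $\psi=\pm\varphi$ and $g'$ is conjugate to $g^{\pm1}$. Hence the cycle has at least one edge, and at least $2k$ edges if $g=(st)^k$. Each of them contributes at least $\|\varphi\|$ to $-\chi(S)$, and the other components contribute non-negatively. These lower bounds are attained by parallel copies of $T_\varphi$.
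\end{proof}

\begin{theorem}\label{rank}
Suppose that $M$ is irreducible and that $\pi$ has no non-abelian free quotient. Let $\varphi$ run over the primitive classes up to sign. Then the surfaces
\begin{equation}\label{list}
\emptyset,\qquad T_\varphi,\qquad T_\varphi^\bullet,\qquad T_\varphi^{2k}\quad(k\ge1)
\end{equation}
form an $R$-basis of a complement to $\Tor\E$ in $\E$. In particular, they are linearly independent in $BN(M)$, and the graded rank of $\E$ is given by \eqref{introrank}.
\end{theorem}
\begin{proof}
The nontrivial conjugacy classes of $\Gamma_2$ are those of $s$, $t$ and $(st)^k$ with $k\ge1$, and each is closed under inversion. So Corollary \ref{explicit} shows that $\LL$ has the basis
\[
\mathbf 1,\qquad\langle\varphi,s\rangle,\qquad\langle\varphi,t\rangle,\qquad\langle\varphi,(st)^k\rangle\quad(k\ge1).
\]
By \eqref{expand}, the images of $T_\varphi$ and $T_\varphi^\bullet$ span the same plane as $\langle\varphi,s\rangle$ and $\langle\varphi,t\rangle$.

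The surface $T_\varphi^{2k}$ has two colourings that read $(st)^k$ and $(ts)^k$. They both represent $\langle\varphi,(st)^k\rangle$, and they have the same coefficient in \eqref{expand}. Every other colouring reads a word of even length that is not reduced, and so represents $\mathbf 1$ or $\langle\varphi,(st)^j\rangle$ with $j<k$. It follows by triangularity that the images of \eqref{list} form a basis of $\LL$. A homogeneous $R$-linear relation among the elements \eqref{list} would specialize to a relation in $\LL$, so they generate a free submodule $\E'$.

By the same triangularity and Lemma \ref{cycle}, the space $\NN_d$ is contained in the span of the images of those elements of \eqref{list} that have degree at most $d+2$. If $y\in\E$ is homogeneous of degree $d$, then $\bar y\in\NN_d$ by Theorem \ref{degrees}. Lemma \ref{algebra} now gives $y\in\E'+\Tor\E$. Hence $\E=\E'\oplus\Tor\E$.

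The degrees in \eqref{list} are $0$, $\|\varphi\|$, $\|\varphi\|+2$ and $2\|k\varphi\|$. Every nonzero class is, up to sign, uniquely of the form $k\varphi$. This gives \eqref{introrank}, where a coefficient is infinite if there are infinitely many generators of that degree.
\end{proof}

We finally turn to the torsion. Recall that the irreducible manifold $M$ is \emph{Haken} if it contains a nonempty incompressible surface.

\begin{theorem}
Let $M$ be irreducible. Then $\Tor\E=0$ if and only if $M$ is not Haken.
\end{theorem}
\begin{proof}
If $M$ is not Haken, then $\E$ is generated by $\emptyset$ by Lemma \ref{reduce}. It is free since $\LL\neq0$.

Otherwise, let $T$ be a connected incompressible surface. If $T$ separates $M$, both of its colourings represent $\mathbf 1$. By Lemma \ref{algebra}, $T-f\,\emptyset$ is torsion for some $f\in R$.

Suppose now that $T$ does not separate, and let $\varphi$ be its dual class. A word of length three in $s,t$ is conjugate to $s$ or $t$. Hence the image of $T^3$ lies in the span of $\langle\varphi,s\rangle$ and $\langle\varphi,t\rangle$, which has the images of $T$ and $T^\bullet$ as a basis. Since $\deg T^3\equiv\deg T\pmod 4$, Lemma \ref{algebra} shows that $T^3-fT$ is torsion for some $f\in R$.

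In both cases the torsion element is nonzero modulo $\tau$ by \eqref{AFind}.
\end{proof}

\begin{corollary}
Suppose that $M$ fibres over the circle with connected fibre $T$ of genus $g\ge1$, and that every connected incompressible surface in $M$ is isotopic to $T$. Then
\begin{equation}
\E\cong R\,\emptyset\oplus R\,T\oplus R\,T^\bullet\oplus\bigoplus_{k\ge1}R\,T^{2k}\oplus\bigoplus_{k\ge1}(R/\tau R)\,y_k,
\end{equation}
where $\deg y_k=(2k+1)(2g-2)$.
\end{corollary}
\begin{proof}
Every class in $H^1(M;\Z)$ is dual to an incompressible surface, so $b_1(M)=1$. Theorem \ref{rank} therefore gives the free part $\E'$, with $T_\varphi=T$. By \cite[Section 3]{Wa}, every incompressible surface is isotopic to a union of fibres.

Let $\E^{(n)}$ be the $R$-span of the dotted unions of $j$ fibres, for $j\le n$ and $j\equiv n\pmod2$. Let $n\ge2$, and write $x_i$ for a dot on the $i$'th of $n$ fibres, with indices modulo $n$. Joining two consecutive fibres by a vertical tube gives the boundary of a handlebody disjoint from the other fibres, and this component reduces to a scalar. Compressing the tube instead, we find that
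\[
(x_i+x_{i+1})\,m\,T^n\in\E^{(n-2)}
\]
for every monomial $m$ in the dots. Hence $\E^{(n)}/\E^{(n-2)}$ is generated by $T^n$ and $x_1T^n$.

If $n$ is even, rotating the fibres shows that $x_1T^n=x_2T^n$, so $x_1T^n\in\E^{(n-2)}$. If $n$ is odd, the alternating sum of the relations around the circle gives $x_1mT^n\in\E^{(n-2)}$ for all $m$. Taking $m=1$ and $m=x_1$, we see that $x_1T^n$ and $\tau T^n$ both lie in $\E^{(n-2)}$.

It follows that $\Tor\E\cong\E/\E'$ is generated by the classes $z_k$ of $T^{2k+1}$ for $k\ge1$, and that $\tau z_k=\sum_{j<k}f_jz_j$ with homogeneous $f_j\in R$. Since $\deg z_j\le\deg z_k$, each $f_j$ is divisible by $\tau$. The elements $y_k:=z_k-\sum_{j<k}(f_j/\tau)z_j$ therefore generate $\E/\E'$ and are killed by $\tau$.

It remains to show that the $z_k$ are linearly independent over $\CC$ modulo $\tau$. A dependence would give a relation in $BN(M)$ between the $T^{2k+1}$ and the elements \eqref{list}. We may take it to be homogeneous. It then does not involve $T^\bullet$, because $\deg T^\bullet\not\equiv\deg T^{2k+1}\pmod4$. So it contradicts \eqref{AFind}.
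\end{proof}

\begin{thebibliography}{MWW}

\bibitem[AF]{AF} M. Asaeda, C. Frohman, \textit{A note on the Bar-Natan skein module}, Internat. J. Math. {\bf 18} (2007), 1225--1243.

\bibitem[BN]{BN} D. Bar-Natan, \textit{Khovanov's homology for tangles and cobordisms}, Geom. Topol. {\bf 9} (2005), 1443--1499.

\bibitem[BM]{BM} D. Bar-Natan, S. Morrison, \textit{The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. {\bf 6} (2006), 1459--1469.

\bibitem[Ha]{Ha} S. Harvey, \textit{On the cut number of a 3-manifold}, Geom. Topol. {\bf 6} (2002), 409--424.

\bibitem[He]{He} A. Heyman, \textit{Dualization and deformations of the Bar-Natan--Russell skein module}, PhD thesis, arXiv:1605.00689.

\bibitem[Ja]{Ja} W. Jaco, \textit{Lectures on three-manifold topology}, CBMS Regional Conference Series in Mathematics {\bf 43}, Amer. Math. Soc., 1980.

\bibitem[K1]{K1} U. Kaiser, \textit{Frobenius algebras and skein modules of surfaces in 3-manifolds}, Banach Center Publ. {\bf 85} (2009), 59--81.

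\bibitem[K2]{K2} U. Kaiser, \textit{Bar-Natan theory and tunneling between incompressible surfaces in 3-manifolds}, arXiv:2211.01937.

\bibitem[Lee]{Lee} E. S. Lee, \textit{An endomorphism of the Khovanov invariant}, Adv. Math. {\bf 197} (2005), 554--586.

\bibitem[MWW]{MWW} S. Morrison, K. Walker, P. Wedrich, \textit{Invariants of surfaces in smooth 4-manifolds from link homology}, arXiv:2401.06600.

\bibitem[Ra]{Ra} J. Rasmussen, \textit{Khovanov homology and the slice genus}, Invent. Math. {\bf 182} (2010), 419--447.

\bibitem[RW]{RW} Q. Ren, M. Willis, \textit{Khovanov homology and exotic 4-manifolds}, arXiv:2402.10452.

\bibitem[Ru]{Ru} H. Russell, \textit{The Bar-Natan skein module of the solid torus and the homology of $(n,n)$ Springer varieties}, Geom. Dedicata {\bf 142} (2009), 71--89.

\bibitem[Su]{Su} I. A. Sullivan, \textit{Bar-Natan skein lasagna modules and exotic surfaces in 4-manifolds}, arXiv:2504.03968.

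\bibitem[Th]{Th} W. P. Thurston, \textit{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. {\bf 59} (1986), no. 339, 99--130.

\bibitem[Wa]{Wa} F. Waldhausen, \textit{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. {\bf 87} (1968), 56--88.

\end{thebibliography}
\end{document}
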